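\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tot}{Tot}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fa{\mathfrak a}
\def\fv{\mathfrak v}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\sK{\mathsf K}
\def\sN{\mathsf N}
\def\sG{\mathsf G}
\def\W{\overline W}
\def\hot{\mathbin{\widehat\otimes}}
\newcommand{\cov}[1]{\langle #1\rangle}

\begin{document}

\title[Lie pairs and function spaces]{Lie pairs and models for function spaces with non-nilpotent target}
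\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that connected spaces with an arbitrary fundamental group and rational higher homotopy groups are classified by Lie pairs, each consisting of a discrete group and a complete dg Lie algebra. For such a space $Y$ and any connected space $X$ we describe the components of the function space $F(X,Y)$ as Maurer-Cartan moduli and obtain the Lie pair of each component by twisting. No finiteness or nilpotency assumptions are made. We also show that the twisted dg Lie algebra alone does not suffice: already for simply connected $X$ and $Y$ of finite type, its quasi-isomorphism type neither determines, nor is determined by, the homotopy type of a component of the based function space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
One would like to read off the rational homotopy type of a function space $F(X,Y)$, and of its based version $F_*(X,Y)$, from algebraic data attached to $X$ and $Y$. Sullivan models were found by Haefliger and by Brown and Szczarba \cite{Hae,BS}. Lazarev \cite[Theorem 8.1]{Laz} gave an answer in terms of Lie algebras: the components correspond to Maurer-Cartan moduli in $A(X)\otimes L(Y)$, and the component of $\xi$ has the Lie-Quillen model $[A(X)\otimes L(Y)]^\xi\cov0$. He assumes that $X$ and $Y$ are nilpotent, rational and of finite type, and that $X$ is finite or $Y$ has a finite Postnikov tower. He suggests that the last condition should become unnecessary once a suitable notion of model is available. Berglund \cite{Ber} treated arbitrary connected $X$ and nilpotent $Y$ of finite type; see also \cite{BFM}. After the work of Roca i Lucio \cite{Roc}, F\'elix, Fuentes and Murillo \cite{FFM}, and Campos and Fuentes \cite[Theorem C]{CF}, it is known that for all $X$ and $Z$ the space of maps from $X$ to the Bousfield-Kan completion $\Q_\infty Z$ is the Maurer-Cartan space of a complete curved $L_\infty$ algebra.

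These results leave two questions. First, the target is always an inverse limit of nilpotent spaces, and passing to $\Q_\infty Z$ may lose both the fundamental group and the higher rational homotopy of $Z$. Second, the later theorems recover a component from a \emph{filtered} Lie algebra. They do not say, as Lazarev's theorem does, that the quasi-isomorphism type of this Lie algebra is an invariant of the component.

We answer both questions. A \emph{Lie pair} consists of a complete dg Lie algebra $\g$ and a discrete group which acts on $\g$ and contains $\exp\g_0$. We prove that Lie pairs classify the connected spaces whose homotopy groups are rational in degrees at least two (Theorem \ref{equiv}). Our main result, Theorem \ref{main}, describes the set of components of $F(X,Y)$ and $F_*(X,Y)$, and gives a model of each component, for every connected $X$ and every $Y$ in this class. The class cannot be enlarged, since a space outside it has no model. We then show that, with Lie algebras alone as models, the finiteness condition cannot be removed from Lazarev's theorem, whatever notion of Lie-Quillen model is adopted. There are equivalent components whose twisted Lie algebras are not quasi-isomorphic, and inequivalent components whose twisted Lie algebras are quasi-isomorphic (Theorem \ref{counter}).

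Several of our tools come from earlier work. Spaces with arbitrary fundamental group and universal cover of finite type were modelled by local systems of commutative algebras in \cite{GHT}. Pridham \cite{Pri} used relative completions of the loop group and classified torsors by Maurer-Cartan elements, in a pro-algebraic setting restricted to finite-dimensional local systems. Berglund and Zeman \cite{BZ} used equivariant Lie models for classifying spaces of fibrations. Our proof of Theorem \ref{equiv} adapts Quillen's \cite{Q}. The simplicial group attached to a Lie algebra is the one used in \cite{Ber2}, and the description of function spaces by gauge groups goes back to Gottlieb \cite{Got}. The idea of detecting homology classes in a tensor square of power series is due to Ivanov and Mikhailov \cite{IM}; see also \cite{Gol}.

Section 2 introduces Lie pairs and Section 3 proves the classification theorem. Section 4 develops Maurer-Cartan moduli and twisting for bundles. In Section 5 we compare the cohomology of certain pronilpotent groups with that of their Lie algebras. Section 6 contains the results on function spaces.

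\subsection{Notation and conventions}
The ground field is $\Q$. Spaces are simplicial sets, targets of function spaces are Kan complexes, and equivalence of spaces means weak equivalence. We write $F^\xi$ for the component of $\xi$, and $\sG$, $\W$ for Kan's loop group and classifying space functors. Differential graded Lie algebras (dglas) are graded homologically and are called \emph{connective} if they vanish in negative degrees. For a complex $V$ we denote its cycles by $Z_kV$, and we put $V\cov k=Z_kV\oplus V_{>k}$.

A dgla $\g$ is \emph{complete} if it is given a filtration $\g=F^1\supset F^2\supset\cdots$ by dg ideals such that $[F^p,F^q]\subset F^{p+q}$ and $\g=\varprojlim\g/F^p$. Maps of complete dglas preserve filtrations, and closed subalgebras carry the induced filtration. The same terminology applies to ungraded and to simplicial Lie algebras. For an ungraded complete Lie algebra $\h$, the group $\exp\h$ is $\h$ with the Campbell-Hausdorff product.

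We write $\Omega_n$ for the polynomial forms on $\Delta^n$, with $k$-forms in degree $-k$, and put $\Omega_n\hot\g=\varprojlim\Omega_n\otimes\g/F^p$. The inclusion $\g\to\Omega_n\hot\g$ is a chain homotopy equivalence. The simplicial ring $\Omega^0_\bullet$ of polynomial functions has $\pi_0=0$, so \emph{every simplicial $\Omega^0_\bullet$-module is contractible}. Finally, $\MC_\bullet(\g)$ is the simplicial set of Maurer-Cartan (MC) elements of $\Omega_\bullet\hot\g$.

\section{Lie pairs and their classifying spaces}
The following is a discrete analogue of a Harish-Chandra pair.

\begin{defi}
A \emph{Lie pair} $(\Gamma,\g)$ consists of a connective complete dgla $\g$ and a group $\Gamma$ which acts on $\g$ by automorphisms and contains $N=\exp\g_0$ as a normal subgroup. We require that
\begin{enumerate}
\item conjugation of $N$ by $\Gamma$ agrees with the action of $\Gamma$ on $\g_0$;
\item an element $e^x\in N$ acts on $\g$ as $e^{\ad x}$.
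\end{enumerate}
A morphism consists of a group homomorphism and an equivariant map of complete dglas which agree on $N$. \emph{Simplicial Lie pairs} $(\Gamma,\h)$ are defined in the same way, with $\h$ a complete simplicial Lie algebra and $\h_0$ its algebra of vertices.
\end{defi}

We shall often use the following construction. Let $N$ be a normal subgroup of $\Gamma$. Let $\Gamma$ act on a simplicial group $U$ which contains $N$ equivariantly, in such a way that $N$ acts on $U$ by conjugation. The elements $(\nu^{-1},\nu)$ with $\nu\in N$ form a normal subgroup of $U\rtimes\Gamma$. We denote the quotient by $\Gamma\cdot U$. It fits into an extension
\begin{equation}\label{ext}
1\to U\to\Gamma\cdot U\to\Gamma/N\to1.
\end{equation}
In particular, a simplicial Lie pair determines a simplicial group $\Gamma\cdot\exp\h$.

Call a simplicial chain complex $n\mapsto C(n)$ \emph{good} if the degeneracies $C(0)\to C(n)$ are quasi-isomorphisms and the simplicial vector space $C(\bullet)_k$ is contractible for each $k\geq1$. For example, $\Omega_\bullet\hot\g$ is good.

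\begin{prop}\label{good}
If $C$ is good, there are natural isomorphisms $\pi_iZ_0C(\bullet)\cong H_i(C(0))$ for $i\geq0$. For $i=0$ the isomorphism sends a cycle to its class.
\end{prop}
\begin{proof}
Let $Z_k$, $B_k$ and $H_k$ be the simplicial vector spaces of cycles, boundaries and homology classes, for $k\geq0$. The sequence $0\to Z_{k+1}\to C(\bullet)_{k+1}\to B_k\to0$ gives $\pi_0B_k=0$ and $\pi_iB_k\cong\pi_{i-1}Z_{k+1}$ for $i\geq1$. Since $H_k$ is constant, the sequence $0\to B_k\to Z_k\to H_k\to0$ gives $\pi_0Z_k\cong H_k(C(0))$ and $\pi_iZ_k\cong\pi_iB_k$ for $i\geq1$. Hence $\pi_iZ_0\cong\pi_0Z_i\cong H_i(C(0))$.
\end{proof}

For a Lie pair $(\Gamma,\g)$ put $\sK\g=Z_0(\Omega_\bullet\hot\g)$. The vertices of $\sK\g$ form $\g_0$, and $(\Gamma,\sK\g)$ is a simplicial Lie pair.

\begin{defi}
The \emph{classifying space} of a Lie pair is $B(\Gamma,\g)=\W(\Gamma\cdot\exp\sK\g)$. A \emph{model} of a connected pointed space $Y$ is a Lie pair together with an equivalence between its classifying space and $Y$.
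\end{defi}

By \eqref{ext} and Proposition \ref{good}, the subset $\exp(d\g_1)$ is a normal subgroup of $\Gamma$, and
\begin{equation}\label{pi}
\pi_1B(\Gamma,\g)=\Gamma/\exp(d\g_1),\qquad\pi_nB(\Gamma,\g)=H_{n-1}(\g)\quad(n\geq2).
\end{equation}
A morphism of Lie pairs is a \emph{weak equivalence} if it induces isomorphisms on these groups. A morphism of simplicial Lie pairs is a weak equivalence if it induces one on $\Gamma\cdot\exp\h$.

Next we relate $B(\Gamma,\g)$ to MC elements. Put
\begin{equation}\label{groups}
\Pi=\Gamma/N,\qquad\cU=\exp(\Omega_\bullet\hot\g)_0,\qquad\cG=\Gamma\cdot\cU,\qquad\cH=\Gamma\cdot\exp\sK\g\subset\cG.
\end{equation}
The simplicial group $\cU$ is contractible, so $\cG\to\Pi$ is a weak equivalence. Adjoin to $\Omega_\bullet\hot\g$ an element $\delta$ of degree $-1$ with $[\delta,x]=dx$ and $[\delta,\delta]=0$. Then $\cG$ acts on the resulting simplicial graded Lie algebra: $e^x\in\cU$ acts as $e^{\ad x}$, while $\Gamma$ acts through $\g$ and fixes $\delta$. An element $\omega$ of degree $-1$ is MC exactly when $[\delta+\omega,\delta+\omega]=0$.

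\begin{prop}\label{orbit}
The group $\cU$ acts transitively on $\delta+\MC_\bullet(\g)$ in each simplicial degree, and the stabilizer of $\delta$ in $\cG$ is $\cH$. Thus $\delta+\MC_\bullet(\g)\cong\cG/\cH$.
\end{prop}
\begin{proof}
We have $e^x\delta=\delta-\frac{e^{\ad x}-1}{\ad x}(dx)$, which equals $\delta$ if and only if $dx=0$. This identifies the stabilizer. An MC element $\omega\in F^p(\Omega_n\hot\g)$ is a cycle modulo $F^{p+1}$. As $\g$ is connective, $H_{-1}(\Omega_n\otimes F^p/F^{p+1})=0$, so $\omega\equiv dx$ modulo $F^{p+1}$ for some $x\in F^p$. Then $e^x(\delta+\omega)\in\delta+F^{p+1}$. Iterating, we obtain a convergent product which carries $\delta+\omega$ to $\delta$.
\end{proof}

\begin{rem}\label{classical}
By Proposition \ref{orbit}, $\MC_\bullet(\g)$ is the quotient of the contractible space $\cU$ by a free action of $\exp\sK\g$. Hence $B(\exp\g_0,\g)\simeq\MC_\bullet(\g)$, and every connective complete Lie model in the usual sense gives a model in ours.

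If $\g$ is positively graded, then by \eqref{pi} its filtration may be replaced by the lower central series. In this case $\MC_\bullet(\g)$ is equivalent to Quillen's realization of $\g$ \cite{FFM2}. For any Lie pair, the morphism $(1,\g\cov1)\to(\Gamma,\g)$ realizes the universal covering. So $\g\cov1$ is a Quillen model of the universal cover of $B(\Gamma,\g)$.
\end{rem}

\section{Models of non-nilpotent spaces}
Call a connected space \emph{fibrewise rational} if its homotopy groups $\pi_n$ with $n\geq2$ are $\Q$-vector spaces. Nothing is required of the fundamental group or of its action.

\begin{theorem}\label{equiv}
The functor $B$ induces an equivalence from the category of Lie pairs, localized at the weak equivalences, to the pointed homotopy category of fibrewise rational spaces. In particular, a connected space has a model if and only if it is fibrewise rational, and the model is unique up to a zigzag of weak equivalences.
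\end{theorem}

The proof passes through simplicial Lie pairs. Let $\sN$ be the normalization functor. The shuffle product makes $\sN\h$ a dgla with $(\sN\h)_0=\h_0$ \cite[I.4]{Q}, so $(\Gamma,\h)\mapsto(\Gamma,\sN\h)$ takes simplicial Lie pairs to Lie pairs. Both $\sN$ and $\sK$ preserve weak equivalences, by \eqref{ext} and \eqref{pi}.

\begin{prop}\label{NK}
The functors $\sN\sK$ and $\sK\sN$ are connected to the identity functors by zigzags of natural weak equivalences.
\end{prop}
\begin{proof}
All the Lie algebras below are complete, inherit the action of $\Gamma$, and have the same part of degree zero. They therefore form pairs with $\Gamma$, and it suffices to check that the maps between them are quasi-isomorphisms or weak equivalences.

Given $(\Gamma,\g)$, consider the good simplicial dgla $C(\bullet)=(\Omega_\bullet\hot\g)\cov0$. Normalizing in the simplicial direction gives a first quadrant bicomplex. Its total complex is a dgla under the shuffle product, and the two edges of the bicomplex give inclusions of dglas
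\[
\sN\sK\g\longrightarrow\Tot\sN C\longleftarrow\g.
\]
The first is a quasi-isomorphism because $C(\bullet)_k$ is contractible for $k\geq1$. The second is a quasi-isomorphism because the homology of $C(\bullet)$ is simplicially constant.

Given $(\Gamma,\h)$, put $M(n)=\sN(\h^{\Delta^n})$, so that $M(0)=\sN\h$ and $Z_0M(\bullet)=\h$. The maps $\h\to\h^{\Delta^n}$ are weak equivalences. For $k\geq1$, the simplicial vector space $M(\bullet)_k$ is the fibre of the trivial fibration $\h^{\Delta^k}\to\h^{\Lambda^k_0}$. Hence $M$ is good. The other two terms of
\[
M(\bullet)\longrightarrow\Omega_\bullet\hot M(\bullet)\longleftarrow\Omega_\bullet\hot M(0)
\]
are good as well, and both maps are the identity in simplicial degree zero. By Proposition \ref{good}, applying $Z_0$ gives a zigzag of weak equivalences from $\h$ to $\sK\sN\h$.
\end{proof}

\begin{prop}\label{lambda}
There is a functor $\Lambda$ from reduced simplicial sets to simplicial Lie pairs with the following properties.
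\begin{enumerate}
\item If $\Lambda Y=(\Gamma,\h)$, there is a natural map $Y\to\W(\Gamma\cdot\exp\h)$ which induces an isomorphism on $\pi_1$ and rationalization on $\pi_n$ for $n\geq2$.
\item For every simplicial Lie pair there is a natural weak equivalence $\Lambda\W(\Gamma\cdot\exp\h)\to(\Gamma,\h)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J$ be the identity component of $\sG Y$, and let $\gamma_p$ denote the lower central series. Each $J_n$ is a subgroup of a free group, so it is free. The Malcev correspondence \cite[Appendix A]{Q} provides a complete simplicial Lie algebra $\h$ with
\[
\exp\h=\varprojlim_p\,(J/\gamma_pJ)\otimes\Q,
\]
filtered by the kernels of the projections. Every homomorphism from $J$ to the exponential of a complete simplicial Lie algebra extends uniquely to a map of complete Lie algebras defined on $\h$. In particular $(\sG Y)_0$ acts on $\h$. Let $\Gamma$ be the quotient of $\exp\h_0\rtimes(\sG Y)_0$ obtained by identifying $J_0$ with its image in $\exp\h_0$. Then $\Lambda Y=(\Gamma,\h)$ is a simplicial Lie pair, and there is a natural homomorphism
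\begin{equation}\label{unit}
\sG Y=(\sG Y)_0\cdot J\longrightarrow\Gamma\cdot\exp\h.
\end{equation}
It induces an isomorphism between the discrete quotients in \eqref{ext}, which are both $\pi_1Y$. To prove (1), it remains to show that $\exp\h$ is connected and that $\pi_i\exp\h=\pi_iJ\otimes\Q$ for $i\geq1$.

Curtis's theorem \cite{Cur} says that, for a simply connected reduced simplicial set $Z$, the connectivity of $\gamma_p\sG Z$ tends to infinity with $p$. We apply it to $Z=\W J$. The counit $\sG Z\to J$ is a weak equivalence of levelwise free simplicial groups. It induces a weak equivalence of abelianizations, since both compute the shifted integral homology of $Z$. The abelianizations are levelwise free, so this is a simplicial homotopy equivalence. The layers $\gamma_p/\gamma_{p+1}$ are Lie powers of the abelianization. The counit therefore induces weak equivalences on these layers, and hence on the quotients by $\gamma_p$. It follows that $\pi_iJ\to\pi_i(J/\gamma_pJ)$ is an isomorphism for fixed $i$ and all large $p$.

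The layers of $J$ are connected, and rationalization is exact on nilpotent groups. By the five lemma, $(J/\gamma_pJ)\otimes\Q$ is connected and has homotopy groups $\pi_i(J/\gamma_pJ)\otimes\Q$. Thus $\exp\h$ is the limit of a tower of fibrations whose homotopy groups stabilize to $\pi_iJ\otimes\Q$. This proves (1).

For (2), let $(\Gamma,\h)$ be any simplicial Lie pair. Put $H=\Gamma\cdot\exp\h$ and $(\Gamma',\h')=\Lambda\W H$. The counit $\sG\W H\to H$ carries the identity component into $\exp\h$. By the universal property of $\h'$, it factors as \eqref{unit} followed by the homomorphism induced by a natural morphism $(\Gamma',\h')\to(\Gamma,\h)$. The counit is a weak equivalence. So is \eqref{unit}, by (1), because $\W H$ is fibrewise rational. Hence $(\Gamma',\h')\to(\Gamma,\h)$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Proposition \ref{lambda}(1), $\Lambda$ preserves weak equivalences, and the map in (1) is a weak equivalence when $Y$ is fibrewise rational. Together with (2), this shows that $\Lambda$ and $(\Gamma,\h)\mapsto\W(\Gamma\cdot\exp\h)$ induce inverse equivalences between the homotopy categories of fibrewise rational reduced simplicial sets and of simplicial Lie pairs. Now apply Proposition \ref{NK}.
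\end{proof}

We call the map in Proposition \ref{lambda}(1) the \emph{fibrewise rationalization} of $Y$.

\section{Maurer-Cartan moduli and twisting of bundles}
Let $X$ be a connected simplicial set with a base vertex $*$. A principal bundle over $X$ is \emph{based} if a vertex over $*$ has been chosen. For a principal bundle $E$, let $\Aut(E)$ be the simplicial group whose $n$-simplices are the automorphisms of $E\times\Delta^n$ over $X\times\Delta^n$. If $E$ is based, let $\Aut_*(E)$ be the subgroup of automorphisms which are trivial over $*\times\Delta^n$. We begin with a classical fact, cf.\ \cite{Got}.

\begin{prop}\label{gauge}
Let $H$ be a simplicial group. The components of $F(X,\W H)$ correspond bijectively to the isomorphism classes of principal $H$-bundles on $X$, and the component of $E$ is equivalent to $\W\Aut(E)$. The same holds for $F_*(X,\W H)$, based bundles and $\Aut_*(E)$.
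\end{prop}
\begin{proof}
We use the simplicial model category of $H$-spaces \cite[V.2]{GJ}. A principal bundle $E$ is cofibrant, and the inclusion of its fibre over $*$ is a cofibration. Let $M$ be the complex of equivariant maps, or of based equivariant maps, from $E$ to $WH$. Since $WH$ is a contractible Kan complex and $WH\to\W H$ is a fibration, $M$ is contractible and its projection to the function space is a fibration. The image of this projection is thus a single component. Its vertices are exactly the maps which induce a bundle isomorphic to $E$. Two simplices of $M$ have the same image if and only if they differ by a simplex of $\Aut(E)$, respectively $\Aut_*(E)$, and this simplex is unique. So $M$ is a contractible principal bundle over the component.
\end{proof}

Now fix a Lie pair $(\Gamma,\g)$ and use the notation \eqref{groups}.

\begin{defi}
Let $P$ be a principal $\cG$-bundle on $X$. For a simplicial set $T$ over $X$, let $A(T;P)$ be the graded Lie algebra of sections over $T$ of the associated bundle with fibre $\Omega_\bullet\hot\g$. It is complete for the filtration by sections with values in $F^p$.

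A \emph{connection} on $P$ is a section $\xi$ of the associated bundle with fibre $\delta+(\Omega_\bullet\hot\g)_{-1}$. It is \emph{flat} if $[\xi,\xi]=0$. We denote the set of flat connections by $\MC(A(X;P))$. The \emph{twisting} $A(T;P)^\xi$ by a flat connection is the dgla $A(T;P)$ with differential $[\xi,-]$.
\end{defi}

Connections exist, because the bundle in question has contractible fibres. Fix a connection $\nabla$, and put $d=[\nabla,-]$ and $R=\frac12[\nabla,\nabla]$. The flat connections are then the sums $\nabla+\omega$ with $\omega\in A(X;P)_{-1}$ and
\[
R+d\omega+\tfrac12[\omega,\omega]=0.
\]
This is the MC equation of a curved dgla.

Since $\cG\to\Pi$ is a weak equivalence, Proposition \ref{gauge} shows that based $\cG$-bundles are classified by homomorphisms $\rho:\pi_1X\to\Pi$, and unbased ones by conjugacy classes of such homomorphisms. Choose a based bundle $P_\rho$ for each $\rho$, and put
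\[
A_\rho=A(X;P_\rho),\qquad\overline A_\rho=\ker\bigl(A_\rho\to A(*;P_\rho)\bigr),\qquad\Gamma_\rho=\Aut(P_\rho)_0.
\]
The group $\Gamma_\rho$ consists of the sections of the bundle with fibre $\cG$ on which $\cG$ acts by conjugation. That bundle maps by a trivial fibration onto the corresponding bundle with fibre $\Pi$. Hence there is an extension
\begin{equation}\label{centr}
1\to\exp(A_\rho)_0\to\Gamma_\rho\to Z_\rho\to1,
\end{equation}
where $Z_\rho\subset\Pi$ is the centralizer of the image of $\rho$. The group of based automorphisms of $P_\rho$ is $\exp(\overline A_\rho)_0$. We write $\Gamma^\xi_\rho$ for the stabilizer in $\Gamma_\rho$ of a flat connection $\xi$.

If $\rho$ lifts to $\Gamma$, we can induce $P_\rho$ from a $\Gamma$-covering of $X$. Then $\delta$ is a flat connection, and $A_\rho$ is the ordinary dgla of polynomial forms on $X$ with coefficients in the local system $\g$.

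By Proposition \ref{orbit}, a flat connection on $P$ is the same as a reduction of $P$ to a principal $\cH$-bundle $E\subset P$. In the local trivializations which come from $E$, the connection is $\delta$ and the twisted differential is $d$.

\begin{prop}\label{aut}
Let $E\subset P_\rho$ correspond to a flat connection $\xi$. Then $(\Gamma^\xi_\rho,A^\xi_\rho\cov0)$ is a Lie pair, and there are weak equivalences of simplicial groups
\[
\Gamma_\rho^\xi\cdot\exp\sK(A^\xi_\rho\cov0)\to\Aut(E),\qquad\exp\sK(\overline A{}^\xi_\rho\cov0)\to\Aut_*(E).
\]
\end{prop}
\begin{proof}
Write $A(T)=A(T;P_\rho)^\xi$. The functor $A$ takes colimits of simplicial sets over $X$ to limits. It takes inclusions to surjections, since in each degree the coefficient bundle has contractible fibres.

Consider a horn $\Lambda^m_i\subset\Delta^m$ over $X$. The bundle $E$ is trivial over $\Delta^m$, so the kernel of $A(\Delta^m)\to A(\Lambda^m_i)$ is $I\hot\g$, where $I\subset\Omega_m$ is the complex of forms vanishing on the horn. The complex $I$ is contractible, and hence so is $I\hot\g$. Surjective quasi-isomorphisms are stable under products, pullbacks, limits of towers and retracts. It follows that $A$ takes every anodyne extension over $X$ to a quasi-isomorphism. Applying this to $X\times\{0\}\subset X\times\Delta^n$, we see that the degeneracy $A(X)\to A(X\times\Delta^n)$ is a quasi-isomorphism. Also, $A(X\times\Delta^\bullet)$ is an $\Omega^0_\bullet$-module in each degree. So it is good.

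Multiplication of forms defines a map of good simplicial dglas
\[
\Omega_\bullet\hot\bigl(A(X)\cov0\bigr)\longrightarrow A(X\times\Delta^\bullet).
\]
By Proposition \ref{good}, it induces a weak equivalence
\begin{equation}\label{mult}
\exp\sK(A(X)\cov0)\longrightarrow\mathcal K:=\exp Z_0A(X\times\Delta^\bullet).
\end{equation}

The group $\Aut(E)_n$ consists of the sections over $X\times\Delta^n$ of the conjugation bundle with fibre $\cH$. The sections with values in $\exp\sK\g$ form the normal subgroup $\mathcal K_n$. The quotient embeds in the group of sections of a covering space with fibre $\Pi$, and such a section is determined by its restriction to $X\times\{0\}$. Hence $\Aut(E)/\mathcal K$ is constant.

We have $\Aut(E)_0=\Gamma^\xi_\rho$ and $\mathcal K_0=\exp Z_0A(X)$. The axioms of a Lie pair hold because they hold in each fibre. The map \eqref{mult} is $\Gamma^\xi_\rho$-equivariant, so it extends to $\Gamma_\rho^\xi\cdot\exp\sK(A(X)\cov0)\to\Aut(E)$. This extension induces an isomorphism on the discrete quotients, and is therefore a weak equivalence.

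In the based case, the induced section of the covering space is trivial over $*$, and so everywhere. Thus $\Aut_*(E)=\exp Z_0C$, where $C$ is the kernel of the surjection $A(X\times\Delta^\bullet)\to A(*\times\Delta^\bullet)$. This kernel is good and $C(0)=\overline A{}^\xi_\rho$, so Proposition \ref{good} applies as before.
\end{proof}

\section{Cohomology of some pronilpotent groups and Lie algebras}
In this section groups and Lie algebras are discrete, cohomology is computed with all cochains, and tensor products are not completed.

Let $S=\Q[[\tau]]$ and fix $\varphi\in\tau S$. Let $\fa$ be the abelian Lie algebra with basis $s,t$, and let $\sigma\in\fa^*$ be the coefficient of $s$. Let $M$ and $M'$ be two copies of $S$. We let $ps+qt$ act on $M$ as multiplication by $p\varphi+q\tau$, and on $M'$ as multiplication by $-(p\varphi+q\tau)$. Put
\[
\h_\varphi=\fa\ltimes(M\oplus M'),\qquad G_\varphi=\exp\h_\varphi=\exp\fa\ltimes(M\oplus M').
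\]
The functional $\sigma$ and the constant terms $v$ and $w$ of the components in $M$ and $M'$ are characters of both $\h_\varphi$ and $G_\varphi$. Their product $\sigma vw$ defines classes
\[
c_\h\in H^3(\h_\varphi;\Q),\qquad c_G\in H^3(G_\varphi;\Q).
\]

\begin{prop}\label{coh}\
\begin{enumerate}
\item If $\varphi=\tau^2$, then $c_G=0$ and $c_\h\neq0$.
\item If $\varphi=\log(2-e^\tau)$, then $c_G\neq0$ and $c_\h=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D=M\otimes M'$ with the diagonal action, and let $\epsilon:D\to\Q$ be the product of the constant terms. The cocycle $a\mapsto\sigma(a)\epsilon$ defines classes $\kappa_\h\in H^1(\fa;D^*)$ and $\kappa_G\in H^1(\exp\fa;D^*)$. We first show that, in either case, $c=0$ if and only if $\kappa=0$.

The projections $\mu$ and $\mu'$ to $M$ and $M'$ are $1$-cocycles, and $c$ is the cup product of $\mu\cup\mu'$ with the inflation of $\kappa$. So $\kappa=0$ implies $c=0$. Conversely, consider the Hochschild-Serre spectral sequence of the abelian ideal, or normal subgroup, $M\oplus M'$. The class $c$ has filtration at least one. No differential enters position $(1,2)$, so $E_\infty^{1,2}\subset E_2^{1,2}$. Here $E_2^{1,2}$ is the first cohomology of $\fa$, or of $\exp\fa$, with coefficients in the dual of $\bigwedge^2(M\oplus M')$. The module $D$ is a direct summand of this exterior square. By multiplicativity, the corresponding component of $c$ is $\pm\kappa$. So $c=0$ implies $\kappa=0$.

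\emph{Non-vanishing.} If $\kappa_\h=0$, there is $\beta\in D^*$ with $\beta(a\alpha)=\sigma(a)\epsilon(\alpha)$ for all $a\in\fa$ and $\alpha\in D$. For $\varphi=\tau^2$ we have
\[
s(1\otimes1)=\tau^2\otimes1-1\otimes\tau^2=t(\tau\otimes1+1\otimes\tau).
\]
Applying $\beta$ gives $1=0$, a contradiction. Similarly, if $\kappa_G=0$, there is $\beta$ with $\beta(e^a\alpha-\alpha)=\sigma(a)\epsilon(\alpha)$. For $\varphi=\log(2-e^\tau)$ we have
\[
(e^s-1)\bigl(1\otimes(2-e^\tau)\bigr)=1\otimes e^\tau-e^\tau\otimes1=-(e^t-1)(1\otimes e^\tau),
\]
and applying $\beta$ again gives $1=0$.

\emph{Vanishing.} Let $B$ be either $\Q[\tau]$ or the subring of $S$ spanned by the $e^{q\tau}$ with $q\in\Q$, and let $k$ be its field of fractions. We claim that if $f\in S$ is transcendental over $k$, then $f\otimes1-1\otimes f$ is not a zero divisor in $T=S\otimes_BS$. Indeed, $B$ is an increasing union of principal ideal domains, so the torsion-free module $S$ is flat over it. Therefore $T$ embeds in $\Q((\tau))\otimes_k\Q((\tau))$. The latter ring is a free module over the domain $k(f)\otimes_kk(f)$, in which $f\otimes1-1\otimes f$ is nonzero. This proves the claim.

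Let $\varphi=\log(2-e^\tau)$ and $B=\Q[\tau]$. Then $T$ is the module of coinvariants of $t$ in $D$, and $\kappa_\h$ is inflated from $H^1(\Q s;T^*)=H_1(\Q s;T)^*$. Here $H_1(\Q s;T)$ is the kernel of $\varphi\otimes1-1\otimes\varphi$ on $T$. If $\varphi$ were algebraic over $\Q(\tau)$, then so would be $\varphi'=-e^\tau/(2-e^\tau)$, and hence $e^\tau$. This is false, so the kernel is zero by the claim, and $\kappa_\h=0$.

Let $\varphi=\tau^2$, and let $B$ be spanned by the $e^{q\tau}$. Then $T$ is the module of coinvariants of $\exp(\Q t)$ in $D$, and $\kappa_G$ is inflated from the dual of
\[
H_1(\exp(\Q s);T)=\varinjlim_n\,\ker\bigl(e^{s/n}-1:T\to T\bigr).
\]
Up to a unit, $e^{s/n}-1$ acts as $f\otimes1-1\otimes f$ with $f=e^{\tau^2/n}$. The entire functions $e^{p\tau^2+q\tau}$, for $p,q\in\Q$, are linearly independent, as one sees from their growth when $\tau\to+\infty$. So $f$ is transcendental over $k$. By the claim all the kernels vanish, and $\kappa_G=0$.
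\end{proof}

\section{Rational homotopy of function spaces}
Let $X$ be any connected pointed space and $Y$ any pointed fibrewise rational space. Let $(\Gamma,\g)$ be a model of $Y$; one exists by Theorem \ref{equiv}. Put $\Pi=\Gamma/\exp\g_0$ and use the notation of Section 4.

\begin{theorem}\label{main}\
\begin{enumerate}
\item There are bijections
\[
\pi_0F(X,Y)\cong\coprod_{[\rho]}\MC(A_\rho)/\Gamma_\rho,\qquad
\pi_0F_*(X,Y)\cong\coprod_\rho\MC(A_\rho)/\exp(\overline A_\rho)_0,
\]
where $\rho$ runs over $\Hom(\pi_1X,\Pi)$ and $[\rho]$ over the conjugacy classes in this set.
\item Let $\xi\in\MC(A_\rho)$.
\begin{enumerate}
\item The Lie pair $(\Gamma^\xi_\rho,A^\xi_\rho\cov0)$ is a model of $F^\xi(X,Y)$.
\item The Lie pair $(\exp Z_0\overline A{}^\xi_\rho,\overline A{}^\xi_\rho\cov0)$ is a model of $F_*^\xi(X,Y)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
We may take $Y=\W\cH$. By Proposition \ref{gauge}, the components of $F(X,Y)$ correspond to isomorphism classes of principal $\cH$-bundles. By Proposition \ref{orbit}, these are the isomorphism classes of principal $\cG$-bundles with a flat connection. Each $\cG$-bundle is isomorphic to $P_\rho$ for a unique class $[\rho]$. Two flat connections on $P_\rho$ give isomorphic objects exactly when they lie in one orbit of $\Gamma_\rho$. This proves the first bijection.

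Since $\cH_0=\cG_0=\Gamma$, an $\cH$-bundle and the induced $\cG$-bundle have the same vertices over $*$. The same argument therefore applies to based bundles and gives the second bijection.

For (2), let $E$ be the $\cH$-bundle defined by $\xi$. By Proposition \ref{gauge}, the two components are equivalent to $\W\Aut(E)$ and $\W\Aut_*(E)$. Proposition \ref{aut} identifies these with the classifying spaces of the stated pairs.
\end{proof}

\begin{rem}
If $\Gamma=\exp\g_0$, there is only the trivial $\rho$. If moreover $X$ is finite, or each $\g/F^p$ is finite-dimensional, then $A_\rho=A_{PL}(X)\hot\g$. Theorem \ref{main} and Remark \ref{classical} then give the MC description of function spaces known from \cite{Laz,Ber}.

In general the pair in (2) determines the component, and by Theorem \ref{equiv} the component determines the pair up to weak equivalence. In particular, this weak equivalence class does not depend on the choice of $(\Gamma,\g)$.
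\end{rem}

\begin{cor}\label{groupsF}
For $n\geq2$ we have $\pi_nF^\xi(X,Y)\cong H_{n-1}(A^\xi_\rho)$. There is an exact sequence
\[
1\to\exp H_0(A_\rho^\xi)\to\pi_1F^\xi(X,Y)\to Z_\rho,
\]
and the image of the last map is the stabilizer of the class of $\xi$ in $\MC(A_\rho)/\exp(A_\rho)_0$.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with \eqref{pi} and \eqref{centr}.
\end{proof}

For finite $X$ we also obtain information about targets which are not rational in any sense.

\begin{cor}
Let $X$ be a finite connected space and $Y$ an arbitrary connected space. Let $(\Gamma,\g)$ be a model of the fibrewise rationalization $Y'$ of $Y$. Let $f:X\to Y$ be a map, and let $\xi\in\MC(A_\rho)$ represent its composite with $Y\to Y'$. Then $A^\xi_\rho\cov1$ is a Quillen model of the universal cover of $F^f(X,Y)$.
\end{cor}
\begin{proof}
By Theorem \ref{main} and Remark \ref{classical}, it is enough to show that $F(X,Y)\to F(X,Y')$ induces rationalization on $\pi_n$ for $n\geq2$, at every base point. We argue by induction on the cells of $X$. For the $0$-skeleton the function space is a finite power of $Y$, and the statement is clear. Attaching a cell of dimension $k\geq1$ gives a fibration of function spaces whose nonempty fibres are $k$-fold loop spaces of $Y$. The fibre contributes $\pi_{n+k}Y$ and $\pi_{n+k-1}Y$ to the five-term exact sequence centred at $\pi_n$. As $n+k-1\geq2$, the five lemma completes the induction.
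\end{proof}

\begin{example}
Let $Y$ be the fibrewise rationalization of $S^1\vee S^2$. Let $\g$ be the free graded Lie algebra on generators $x_i$, $i\in\Z$, of degree one, with zero differential. Let a generator $g$ of $\Z$ act by $x_i\mapsto x_{i+1}$. The map $S^1\vee S^2\to B(\Z,\g)$ given by $g$ and $x_0$ is an isomorphism on $\pi_1$ and a rational equivalence on universal covers. So $(\Z,\g)$ is a model of $Y$.

Take $X=S^1$ and $\rho(1)=g^k$ with $k\neq0$. Then $A_\rho$ consists of the $\omega\in\Omega_1\otimes\g$ with $\omega(1)=g^k\omega(0)$. It vanishes in degree $-1$, so there is exactly one MC element. The operator $g^k-1$ is injective on $\g$. Corollary \ref{groupsF} therefore shows that the $k$th component of the free loop space has
\[
\pi_1=\Q[\Z/k]\rtimes\Z,\qquad\pi_n=\g_n/(g^k-1)\g_n\quad(n\geq2).
\]
The first group determines $|k|$. If $Y$ is replaced by its $\Q$-completion, the subgroup $\Q[\Z/k]$ becomes $\Q[[\tau]]/(e^{k\tau}-1)=\Q$ for every $k\neq0$.
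\end{example}

\subsection{The twisted Lie algebra alone is not a model}
Let $X$ and $Y$ be connected nilpotent rational spaces of finite type. As in \cite{Laz}, let $A(X)$ be the minimal Sullivan model of $X$, let $L(Y)$ be the Lie-Quillen model of $Y$, and complete their tensor product along the augmentation ideal $A(X)_+$. By the \emph{twisted dgla} of $F^\xi(X,Y)$ we mean $[A(X)\hot L(Y)]^\xi\cov0$. For $F_*^\xi(X,Y)$ we replace $A(X)$ by $A(X)_+$. Quasi-isomorphism below refers to zigzags of maps of dglas without filtrations, which is the relation used for Lie-Quillen models.

\begin{theorem}\label{counter}
Let $X=K(\Q,2)$. Both for free and for based function spaces, each of the following occurs for suitable nilpotent rational spaces $Y_0,Y_1$ of finite type and maps $\xi_\lambda:X\to Y_\lambda$, $\lambda=0,1$.
\begin{enumerate}
\item The components of $\xi_0$ and $\xi_1$ are equivalent, but their twisted dglas are not quasi-isomorphic.
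\item The twisted dglas are quasi-isomorphic, but the components are not equivalent.
\end{enumerate}
In the based case $Y_0$ and $Y_1$ can be taken simply connected.
\end{theorem}

The proof uses two known results. Let $V$ be the minimal $L_\infty$ algebra whose Chevalley-Eilenberg algebra is $A(Y)$.
\begin{itemize}
\item[(A)] Up to $L_\infty$ quasi-isomorphism, the twisted dgla depends only on the homotopy class of $\xi$ and is unchanged when $L(Y)$ is replaced by $V$ \cite[Section 6]{Laz}.
\item[(B)] There is a natural equivalence $F(X,Y)\simeq\MC_\bullet(A(X)\hot V)$, and the fundamental group at $\xi$ is naturally $\exp H_0([A(X)\hot V]^\xi)$ \cite[Theorems 1.4, 1.5 and 6.6]{Ber}. Passing to the fibres of evaluation at the base point gives the same statements for $F_*(X,Y)$ and $A(X)_+$.
\end{itemize}
For $A(X)=\Q[u]$, the completed tensor products in (A) and (B) are both $\prod_iu^iV$ in each degree.

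\begin{proof}
Put $r=0$ in the free case and $r=1$ in the based case, and fix $\varphi\in\tau\Q[[\tau]]$. Let $Y$ be the realization of the Sullivan algebra with generators
\[
|y|=2,\qquad|\sigma|=|\theta|=2r+1,\qquad|v_k|=|w_k|=2k+2r+1\quad(k\geq0)
\]
and the following differential. The generators $y,\sigma,\theta$ are closed. Writing $v(\tau)=\sum v_k\tau^k$ and $w(\tau)=\sum w_k\tau^k$, we set
\begin{equation}\label{diff}
dv(\tau)=\eta\,v(\tau),\qquad dw(\tau)=-\eta\,w(\tau),\qquad\eta=y^{-r}\bigl(\sigma\varphi(\tau y)+\theta\tau y\bigr).
\end{equation}
The series $\eta$ is odd, closed, polynomial in $y$ in each order, and divisible by $\tau$. So this is a minimal Sullivan algebra of finite type, and $v_0,w_0$ are closed. Let $Y_\lambda$ be obtained by adjoining a generator $z$ of degree $6r+2$ with
\[
dz=\lambda c,\qquad c=\sigma v_0w_0.
\]
Thus $Y_\lambda$ is the homotopy fibre of $\lambda c:Y\to K(\Q,6r+3)$. It is nilpotent, and simply connected if $r=1$. Define $\xi_\lambda$ by sending $y$ to $u$ and all other generators to zero. Let $F_\lambda$ be its component, and let $F$ be the corresponding component of maps to $Y$. In view of Proposition \ref{coh}, it suffices to prove that
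\begin{itemize}
\item[(i)] the twisted dglas of $F_0$ and $F_1$ are quasi-isomorphic if and only if $c_\h=0$;
\item[(ii)] $F_0\simeq F_1$ if and only if $c_G=0$.
\end{itemize}

\emph{The twisted algebras.} Let $V_\lambda$ be the minimal $L_\infty$ algebra of $Y_\lambda$, and put $\fv_\lambda=[u^r\Q[u]\hot V_\lambda]^{\xi_\lambda}\cov0$. An element of degree $m$ assigns to each generator $b$ an element of $u^r\Q[u]$ of cohomological degree $|b|-m-1$. The brackets are the Taylor coefficients of the Sullivan differential at the point $\xi_\lambda$. Every monomial in that differential contains at least two odd generators, and odd generators vanish at $\xi_\lambda$. Hence $\fv_\lambda$ has zero differential.

An element of degree zero has the form
\[
\sigma\mapsto pu^r,\qquad\theta\mapsto qu^r,\qquad v(\tau)\mapsto u^rm(\tau u),\qquad w(\tau)\mapsto u^rm'(\tau u),
\]
with $p,q\in\Q$ and $m,m'\in\Q[[\tau]]$; it vanishes on $y$ and $z$. Substituting this and $y=u$ in \eqref{diff} shows that the Lie algebra $(\fv_\lambda)_0$ is $\h_\varphi$, up to a common sign in $p$ and $q$ which depends on conventions. For degree reasons, the projection $\fv_\lambda\to\h_\varphi$ is a strict morphism. Each monomial in \eqref{diff} contains exactly two generators other than $y$. So the higher brackets of elements of degree zero vanish in $\fv_0$, and the inclusion $\h_\varphi\subset\fv_0$ is a strict morphism too.

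The generators $\sigma,v_0,w_0$ contribute coordinates to $\fv_\lambda$ only in degree zero. Hence $\fv_1$ differs from $\fv_0$ only by an additional ternary bracket. Up to sign, this bracket is the pullback of the cocycle $\sigma vw$ of $\h_\varphi$, multiplied by the element $\zeta$ of degree one given by $z\mapsto u^{3r}$. The element $\zeta$ is central, because $z$ occurs in no differential.

\emph{Proof of (i).} Suppose that $\sigma vw$ is the coboundary of a $2$-cochain $\beta$ of $\h_\varphi$. Then the identity, together with the quadratic term $\pm\beta\zeta$, is an $L_\infty$ isomorphism $\fv_0\to\fv_1$. By (A) the twisted dglas are $L_\infty$ quasi-isomorphic, and hence quasi-isomorphic.

Suppose instead that $c_\h\neq0$. Consider the map of Chevalley-Eilenberg cohomology groups $H^3(H_0(\fv_\lambda);\Q)\to H^3(\fv_\lambda;\Q)$. It is injective for $\lambda=0$, since the projection to $\h_\varphi$ splits. For $\lambda=1$ it kills $c_\h$, which becomes the coboundary of the coordinate dual to $\zeta$. Injectivity of this map is invariant under quasi-isomorphism of connective $L_\infty$ algebras. This proves (i).

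\emph{Proof of (ii).} By (B), the spaces $F$, $F_0$ and $F_1$ have fundamental group $G_\varphi$, compatibly with the maps $F_\lambda\to F$. Consider the evaluation map $\mathrm{ev}:X\times F\to Y$; in the based case we take cohomology relative to $*\times F$. For degree reasons, the classes $\sigma,v_0,w_0$ pull back to products of $u^r$ with classes in $H^1(F;\Q)$. By the naturality in (B), applied to the three maps $Y\to K(\Q,2r+1)$, these classes are the characters $\sigma,v,w$ of $G_\varphi$, up to sign. Hence
\begin{equation}\label{ev}
\mathrm{ev}^*c=\pm u^{3r}\times c_F,
\end{equation}
where $c_F\in H^3(F;\Q)$ is the pullback of $c_G$.

If $c_G=0$, then by \eqref{ev} the map from $F$ to the (based) function space from $X$ to $K(\Q,6r+3)$ induced by $c$ is null-homotopic. So for both values of $\lambda$, the space $F_\lambda$ is equivalent to the product of $F$ and a component of the (based) function space from $X$ to $K(\Q,6r+2)$. All components of the latter are equivalent, and $F_0\simeq F_1$.

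If $c_G\neq0$, consider the map $H^3(\pi_1F_\lambda;\Q)\to H^3(F_\lambda;\Q)$. The inclusion $\h_\varphi\subset\fv_0$ gives a map from $\MC_\bullet(\h_\varphi)\simeq K(G_\varphi,1)$ to $F_0$ which is an isomorphism on $\pi_1$. So the map on $H^3$ is injective for $\lambda=0$. The class $c$ vanishes on $Y_1$, so by \eqref{ev} the map on $H^3$ kills $c_G$ for $\lambda=1$. Thus $F_0$ and $F_1$ are not equivalent.
\end{proof}

\begin{rem}
By Theorem \ref{counter}(1), no rule which assigns a quasi-isomorphism class of dglas to a weak homotopy type can make \cite[Theorem 8.1(2)]{Laz} true without its finiteness condition. By (2), no realization of quasi-isomorphism classes can recover the component either. This does not conflict with \cite{Ber,Roc,FFM,CF}, where the realization uses the filtration.

The failure is confined to non-nilpotent components. Indeed, by \cite{FFM} a connective complete dgla whose realization is nilpotent is determined by that realization up to quasi-isomorphism. We do not determine which individual non-nilpotent components still determine their twisted dgla. Theorem \ref{main} supplies a model for all of them.
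\end{rem}

\end{document}
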